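\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Complex oscillation and exponential sums]{On complex oscillation and quantization of linear ODEs with exponential sum coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complex non-oscillatory solutions of all monic linear differential equations, homogeneous or not, whose coefficients are exponential sums with arbitrary complex frequencies and whose right side is an exponential polynomial. They are exactly the solutions $He^{\Phi}$, where $H$ is an exponential polynomial and $\Phi$ is an exponential sum, with $\Phi=0$ in the non-homogeneous case. For every other solution the ratio $\log N(r,1/f)/r$ converges to a positive limit, and a given equation admits only finitely many limits. For the Lommel-type equation of Chiang and Yu we remove their hypothesis on the exponents, correct their criterion, and obtain an asymptotic formula for the zeros of every oscillatory solution. The proofs combine limits of subharmonic functions with a Newton polygon construction.
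\end{abstract}

\maketitle

\section{\bf Introduction and the main results}

Consider the periodic equation
\begin{equation}\label{E:CY}
f''+2Nf'+\big[L^2M^2e^{2Mz}+N^2-\nu^2M^2\big]f=\sum_{j=1}^l\sigma_jL^{\mu_j+1}M^2e^{[M(\mu_j+1)-N]z}.
\end{equation}
All parameters are complex, $LM\ne0$, $l\ge1$, the $\sigma_j$ are non-zero and the $\mu_j$ are distinct. A value of $\log L$ is fixed. In terms of Bessel and Lommel functions, the solutions are
\begin{equation}\label{E:CYsol}
f(z)=e^{-Nz}\Big[AJ_\nu(Le^{Mz})+BY_\nu(Le^{Mz})+\sum_{j=1}^l\sigma_jS_{\mu_j,\nu}(Le^{Mz})\Big].
\end{equation}
An entire function $f\not\equiv0$ is \emph{complex non-oscillatory} if the exponent of convergence $\lambda(f)$ of its zeros is finite. It is \emph{subnormal} if $\log^+\log^+M(r,f)=o(r)$. Our notation from Nevanlinna theory is that of \cite{Hayman,Laine}.

Chiang and Yu studied the subnormal solutions of \eqref{E:CY} in \cite{CY1} and the non-oscillatory ones in \cite{CY2}. Their main theorem \cite[Theorem 1.3]{CY2} assumes that the $\Re\mu_j$ are distinct. It asserts that $\lambda(f)<\infty$ if and only if $A=B=0$ and, for each $j$, one of $\mu_j\pm\nu$ is an odd positive integer. The necessity of this condition needs a correction when two exponents differ by an even integer. Indeed, the zero-free function $e^z$ solves
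\[
f''+e^{2z}f=e^z+e^{3z},
\]
where $\nu=0$, $\mu_1=0$ and $\mu_2=2$.

To state the correct criterion, divide the indices $j$ into classes $J$ according to the value of $\mu_j$ modulo $2\mathbb Z$. Let $\mu_J$ be the exponent of least real part in the class $J$. Write $\mu_j=\mu_J+2k_j$ for $j\in J$, and put
\[
\tau_J=\sum_{j\in J}\sigma_j\prod_{i=1}^{k_j}\big[\nu^2-(\mu_J+2i-1)^2\big].
\]

\begin{theorem}\label{T:Lommel}
The solution \eqref{E:CYsol} satisfies $\lambda(f)<\infty$ if and only if $A=B=0$ and, for every class $J$,
\begin{equation}\label{E:cond}
\tau_J=0\quad\text{or one of }\mu_J\pm\nu\text{ is an odd positive integer.}
\end{equation}
In all other cases there is a rational number $d\in(0,1]$ such that
\begin{equation}\label{E:count}
N(r,1/f)\sim d\,|L|\Big(\frac{2}{\pi^3|M|r}\Big)^{1/2}e^{|M|r}\qquad(r\to\infty).
\end{equation}
\end{theorem}

When each class has one element, \eqref{E:cond} is the condition of Chiang and Yu.

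The criterion comes from a general theorem which needs neither special functions nor periodicity. Let $\cE_0$ be the ring of \emph{exponential sums}, that is, finite sums $\sum c_je^{\alpha_jz}$ with complex constants $c_j$ and complex \emph{frequencies} $\alpha_j$. Let $\cE$ be the ring of \emph{exponential polynomials}, by which we mean the same sums with polynomials $c_j(z)$. We consider
\begin{equation}\label{E:main}
\cL f:=f^{(n)}+Q_{n-1}f^{(n-1)}+\dots+Q_0f=F,\qquad Q_k\in\cE_0,\quad F\in\cE,
\end{equation}
with $n\ge1$. All solutions are entire. With $D=d/dz$, write
\[
\cL=\sum_{\alpha\in\Omega}e^{\alpha z}p_\alpha(D),
\]
where $\Omega$ is finite and $p_\alpha$ is a non-zero polynomial of degree $d_\alpha$. Let $I(\theta,\rho)$ be the set of $\alpha\in\Omega$ which maximize $\Re(\alpha e^{i\theta})+\rho d_\alpha$. Define $\Sigma(\cL)$ as the set of $\rho>0$ such that, for some real $\theta$,
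\begin{enumerate}
\item[(i)] $I(\theta,\rho)$ contains distinct $\alpha,\alpha'$ with $(\alpha-\alpha')e^{i\theta}$ real, or
\item[(ii)] the points $(\alpha,d_\alpha)\in\mathbb C\times\mathbb R$ with $\alpha\in I(\theta,\rho)$ are not collinear.
\end{enumerate}
This set is finite. In case (i) we have $\rho=|\alpha-\alpha'|/|d_\alpha-d_{\alpha'}|$, and in case (ii) $\rho$ is determined by the plane through the points.

\begin{theorem}\label{T:main}
For every solution $f\not\equiv0$ of \eqref{E:main}, the limits
\[
\sigma_e(f)=\lim_{r\to\infty}\frac{\log^+\log^+M(r,f)}r,\qquad
\lambda_e(f)=\lim_{r\to\infty}\frac{\log^+\overline N(r,1/f)}r
\]
exist, and the second is unchanged if multiplicities are counted. Moreover:
\begin{enumerate}
\item[(a)] $\sigma_e(f)\in\Sigma(\cL)\cup\{0\}$, and $\sigma_e(f)=0$ if and only if $f\in\cE$.
\item[(b)] If $F\not\equiv0$, then $N(r,1/f)=T(r,f)+O(r)$ and $\lambda_e(f)=\sigma_e(f)$.
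\item[(c)] There is a finite set $\cF\subset\cE_0$, depending only on $\cL$, such that if $F\equiv0$, then
\[
\lambda_e(f)=\min_{\Phi\in\cF}\sigma_e(fe^{-\Phi}).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:class}
A solution $f\not\equiv0$ of \eqref{E:main} is complex non-oscillatory if and only if
\[
f=He^{\Phi},\qquad H\in\cE,
\]
where $\Phi\in\cF$ if $F\equiv0$, and $\Phi=0$ if $F\not\equiv0$. Every other non-zero solution satisfies $\log\overline N(r,1/f)\sim\rho r$, where $\rho$ belongs to a finite set of positive numbers depending only on $\cL$. In particular, if $F\not\equiv0$, the non-oscillatory solutions are exactly the subnormal ones.
\end{corollary}

For periodic equations, representations of subnormal solutions go back to Wittich \cite{Wittich} and to Gundersen and Steinbart \cite{GS}. Li, Wang and Wen \cite{LWW} showed that finite order solutions of homogeneous equations with rational frequencies are exponential polynomials. For more general coefficients, Li \cite{Li1} studied their completely regular growth; see also the survey \cite{HITW}.

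The form $He^\Phi$ was found by Bank and Laine \cite{BL} for periodic equations of second order. It was extended to classes of periodic equations of higher order by Bank and Langley \cite{BLa} and by Shimomura \cite{Shi}. Particular non-periodic families have recently been treated by Zhang \cite{Zhang} and by Wen and Wu \cite{WW}. The upper limits corresponding to $\sigma_e$ and $\lambda_e$ are the e-type quantities of \cite{CG}.

The closest result on counting zeros is due to Li \cite{Li2}, who considers homogeneous equations with coefficients in $\cE$. He finds the limit of $\log n(r,1/f)/r$ for initial values outside two proper subspaces, and an asymptotic formula for $n(r,1/f)$ outside a pluripolar cone. These exceptional sets contain all non-oscillatory solutions. Theorem \ref{T:main} has no exceptional solutions, but it concerns coefficients in $\cE_0$; see Remark \ref{R:poly}.

The main idea for (a) is to touch $\log M(r,f)$ from above by an exponential curve, in the manner of P\'olya peaks \cite{DS}, and to rescale $\log|f|$ at the point of contact. The gradient of the limit satisfies an algebraic equation, as in \cite{BR}, and a second order condition at the point of contact leaves only finitely many growth rates. For (c), a Newton polygon construction gives the possible exponential parts of $f'/f$ in thin sectors. We then join them by a Phragm\'en--Lindel\"of argument.

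In \S\ref{S:sub} we collect three lemmas on subharmonic functions, and in \S\ref{S:newton} we carry out the Newton polygon construction. Theorem \ref{T:main} and its corollary are proved in \S\ref{S:main}, and Theorem \ref{T:Lommel} in \S\ref{S:lommel}. In \S\ref{S:quant} we discuss the resulting quantization conditions. Appendix \ref{A} contains the facts needed about Bessel and Lommel functions.

\section{\bf Limits of subharmonic functions}\label{S:sub}

We write $\zeta=\xi+i\eta$ and $2\partial=\partial_\xi-i\partial_\eta$. The first lemma is standard \cite[Theorems 3.2.12 and 3.2.13]{Hor}. It applies equally to functions defined on subdomains which exhaust the domain.

\begin{lemma}\label{L:compact}
Let $U_m$ be subharmonic in a domain and locally uniformly bounded above. Then a subsequence either tends locally uniformly to $U\equiv-\infty$, or converges in $L^1_{\rm loc}$ to a subharmonic function $U$. In the second case $\partial U_m\to\partial U$ in $L^1_{\rm loc}$. In both cases $\limsup\max_KU_m\le\max_KU$ for every compact set $K$.
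\end{lemma}

Passing to a further subsequence, we always assume convergence almost everywhere as well. A subharmonic function which is bounded above almost everywhere by a continuous function is so everywhere, by the mean value inequality.

\begin{lemma}\label{L:logder}
Let $g_m$ be holomorphic and $a_m\to\infty$. Suppose that $a_m^{-1}\log|g_m|$ converges in $L^1_{\rm loc}$ to a subharmonic function $U\not\equiv-\infty$. Then, along a subsequence,
\[
\frac{g_m^{(k)}}{a_m^kg_m}\to(2\partial U)^k\quad\text{almost everywhere, for every }k\ge1.
\]
\end{lemma}

\begin{proof}
Put $w_m=g_m'/g_m$. Lemma \ref{L:compact} gives $w_m/a_m\to2\partial U$. Fix discs $D_1\Subset D_2$, relatively compact in the domain. The Riesz measures converge weakly, so $g_m$ has $O(a_m)$ zeros $\zeta_i$ in $D_2$. The harmonic function $\log|g_m|-\sum\log|\zeta-\zeta_i|$ has norm $O(a_m)$ in $L^1(D_2)$. Hence, on $D_1$,
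\[
|w_m^{(j)}|\le j!\sum|\zeta-\zeta_i|^{-j-1}+O(a_m).
\]
For $j\ge1$ take $p=3/(2j+2)<1$. Then $\int_{D_1}|w_m^{(j)}|^p=O(a_m)$, and so
\[
\int_{D_1}\big|a_m^{-j-1}w_m^{(j)}\big|^p=O(a_m^{-1/2}).
\]
Now $g_m^{(k)}/g_m-w_m^k$ is a linear combination of products $\prod w_m^{(j_i)}$ with $\sum(j_i+1)=k$ and some $j_i\ge1$. This proves local convergence in measure, and a diagonal subsequence converges almost everywhere.
\end{proof}

\begin{lemma}\label{L:touch}
Let $\beta=\rho+ib$ with $\rho>0$ and $b$ real. Let $U$ be subharmonic near $0$, with $U(0)=0$ and $U(\zeta)\le(e^{\rho\xi}-1)/\rho$. If $2e^{-\beta\zeta}\partial U$ takes only finitely many values outside a null set, then $b=0$.
\end{lemma}

\begin{proof}
The function $W=U-\Re[(e^{\beta\zeta}-1)/\beta]$ is subharmonic, $W(0)=0$, and
\[
W(\zeta)\le\tfrac12\rho\eta^2+b\xi\eta+O(|\zeta|^3).
\]
There is $\delta>0$ such that, almost everywhere near $0$, either $\partial W=0$ or $|\partial W|\ge\delta$. By Lemma \ref{L:compact}, the functions $t^{-2}W(t\zeta)$ converge, along a sequence $t\to0$, to a subharmonic function $W_0$ with $W_0(0)\ge0$. Their $\partial$-derivatives are either $0$ or of modulus at least $\delta/t$, and converge almost everywhere to finite limits. Hence $W_0$ is a non-negative constant. Thus $\frac12\rho\eta^2+b\xi\eta\ge0$ for all $\xi,\eta$, which forces $b=0$.
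\end{proof}

\section{\bf The Newton polygon construction}\label{S:newton}

This section adapts the classical construction of the exponential parts of formal solutions; compare the grid-based version in \cite{vdH}. Put $Q_n=1$, and for $G\in\cE_0$ let
\[
\cL_G=\sum_kQ_k(D+G)^k.
\]
This is again an operator of the form \eqref{E:main}, and $\cL(ye^\Phi)=e^\Phi\cL_Gy$ when $\Phi'=G$. If $\cL_G=\sum B_kD^k$, then the coefficient of $D^i$ in $\cL_{G+H}$ is
\begin{equation}\label{E:shift}
\sum_{k\ge i}\binom kiB_kY_{k-i},\qquad Y_p=(D+H)^p1.
\end{equation}
Here $Y_p-H^p$ is a linear combination of products of fewer than $p$ factors taken from $H,H',H'',\dots$.

Let $\Gamma$ be the $\mathbb Q$-span of $\Omega$. All frequencies in this section lie in $\Gamma$. Call $\theta$ \emph{generic} if $\Re(\gamma e^{i\theta})\neq0$ for all $\gamma\in\Gamma\setminus\{0\}$; this excludes only countably many $\theta$. Any real $\theta$ and any sign $\epsilon=\pm1$ define a total order on $\Gamma$:
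\[
\gamma\succ\gamma'\iff\Re\big((\gamma-\gamma')e^{i(\theta+\epsilon t)}\big)>0\text{ for all small }t>0.
\]
For generic $\theta$ the sign is irrelevant.

Fix such an order. Let $b_ke^{\omega_kz}$ be the leading term of $B_k\not\equiv0$, that is, the term with the largest frequency. For $\gamma\succ0$ put
\[
N_{G,\gamma}(X)=\sum b_kX^k,
\]
the sum being over those $k$ which maximize $\omega_k+k\gamma$. For fixed $G$, this polynomial has a non-zero root for only finitely many $\gamma$.

We define a tree with root $G_0=0$. Its nodes are the sums $G_p=\sum_{j=1}^pc_je^{\gamma_jz}$ such that $\gamma_1\succ\dots\succ\gamma_p\succ0$ and each $c_j$ is a non-zero root of $N_{G_{j-1},\gamma_j}$. The parent of $G_p$ is $G_{p-1}$, and each node has finitely many children. For generic $\theta$, denote the set of nodes by $\cT_\theta$.

\begin{lemma}\label{L:tree}
\begin{enumerate}
\item[(a)] If $\theta$ is generic, then $\cT_\theta$ is finite, and $\cT_{\theta'}=\cT_\theta$ for all generic $\theta'$ near $\theta$.
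\item[(b)] For each $K>0$, the union of the $\cT_\theta$ over all generic $\theta$ contains only finitely many sums whose frequencies all have modulus at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an infinite branch $(G_j)$ for any one of the orders. By \eqref{E:shift},
\begin{equation}\label{E:Nshift}
N_{G+ce^{\gamma z},\gamma}(X)=N_{G,\gamma}(X+c),
\end{equation}
and the maximum of $\omega_k+k\gamma$ is the same on both sides. Also, if $\gamma'\prec\gamma$, the degree of $N_{G,\gamma'}$ is at most the order of vanishing of $N_{G,\gamma}$ at $0$. Therefore the multiplicities $m_j$ of the roots $c_j$ satisfy
\[
m_{j+1}\le\deg N_{G_j,\gamma_{j+1}}\le m_j.
\]
So there are $j_0$ and $d\ge1$ such that $N_{G_j,\gamma_{j+1}}$ is a constant multiple of $(X-c_{j+1})^d$ for all $j\ge j_0$. By \eqref{E:Nshift}, the leading frequency $\omega$ of the coefficient of $D^d$ in $\cL_{G_j}$ does not depend on $j\ge j_0$. Since $c_{j+1}\ne0$, the coefficient of $D^{d-1}$ in $\cL_{G_j}$ has leading frequency $\omega+\gamma_{j+1}$.

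Write $\cL_{G_{j_0}}=\sum B_kD^k$ and $\gamma=\gamma_{j_0+1}$. Let $S$ be the additive monoid generated by $-\gamma$ and the numbers $\omega'+(k-d)\gamma-\omega$, where $\omega'$ is a frequency of $B_k$ and $0\le k\le n$. These finitely many generators are all $\preceq0$.

We claim that $\gamma_j\in\gamma+S$ for all $j>j_0$. This is clear for $j=j_0+1$. Suppose that it holds up to $j$, and apply \eqref{E:shift} with $H=G_j-G_{j_0}$ and $i=d-1$. Each frequency which occurs lies in $\omega'+p\gamma+S$, for a frequency $\omega'$ of some $B_k$ and some $0\le p\le k-d+1$. This set is contained in $\omega+\gamma+S$. In particular $\gamma_{j+1}\in\gamma+S$, proving the claim.

There is a $\theta^*$ such that $\Re(se^{i\theta^*})<0$ for all non-zero generators $s$, and we may take $\theta^*=\theta$ if $\theta$ is generic. As the $\gamma_j$ are distinct, it follows that $\Re(\gamma_je^{i\theta^*})\to-\infty$. For generic $\theta$ this contradicts $\gamma_j\succ0$, so $\cT_\theta$ is finite by K\"onig's lemma. For an arbitrary order it shows that the subtree of nodes with frequencies bounded by $K$ is finite.

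Each of these finite trees is determined by finitely many comparisons in $\Gamma$. The comparisons have the same outcome for all generic $\theta'$ close to $\theta$ on the side given by $\epsilon$. This completes (a), and (b) follows from the compactness of the circle of directions.
\end{proof}

\section{\bf Proof of Theorem \ref{T:main}}\label{S:main}

\subsection{The growth rate}\label{S:growth}
Choose a monic polynomial $P$ with $P(D)F=0$. Then $f$ is annihilated by
\[
P(D)\cL=\sum_\alpha e^{\alpha z}P(D+\alpha)p_\alpha(D).
\]
All the degrees $d_\alpha$ increase by the same amount, so $\Sigma$ is unchanged. In proving (a) we may therefore assume that $F\equiv0$. Put $b(r)=\log M(r,f)$ and $C_0=1+\max_{\Omega}|\alpha|$. Gronwall's inequality gives
\begin{equation}\label{E:gron}
b(r)\le e^{C_0r}\quad\text{for large }r.
\end{equation}
Let $\ell_-\le\ell_+$ be the lower and upper limits of $r^{-1}\log^+b(r)$. We consider two cases together.

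\smallskip
\noindent{\bf Case I}: $\rho>0$ is any number in $[\ell_-,\ell_+]$. Put $\psi_m(r)=e^{(\rho-1/m)r}$. We shall show that $\rho\in\Sigma(\cL)$.

\noindent{\bf Case II}: $\ell_+=0$, but $f$ is not of exponential type. Put $\rho=0$ and $\psi_m(r)=mr$. We shall derive a contradiction.
\smallskip

Let $m$ be large and $\chi_m(r)=e^{(\rho+1/m)r}$. In both cases $b-\psi_m$ is unbounded above. Choose $s>2m^2$ with $b(s)-\psi_m(s)>|b(2m^2)|+1$, and put
\[
\delta_m=1/\chi_m(s),\qquad\phi_m=\psi_m+\delta_m\chi_m.
\]
Since $\ell_-<\rho+1/m$, there is $t>s$ with $b(t+m)<\delta_m\chi_m(t)$. The function $b-\phi_m$ is negative on $[t,t+m]$, and on $[1,2m^2]$ it is smaller than its positive value at $s$. Its maximum on $[1,t+m]$ is therefore attained at some $r_m\in(2m^2,t)$. Hence
\begin{equation}\label{E:contact}
b(r_m+x)-b(r_m)\le\phi_m(r_m+x)-\phi_m(r_m)\qquad(|x|\le m).
\end{equation}
Put $a_m=\phi_m'(r_m)$. Then $a_m\to\infty$, and in Case I we have $r_m^{-1}\log a_m\to\rho$, because $\delta_m\le1$. Moreover
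\begin{equation}\label{E:curv}
|\phi_m''/\phi_m'-\rho|\le1/m\quad\text{on }[r_m-m,r_m+m].
\end{equation}
So the right side of \eqref{E:contact}, divided by $a_m$, tends locally uniformly to $\int_0^xe^{\rho s}\,ds$.

Choose $z_m=r_me^{i\theta_m}$ with $|f(z_m)|=M(r_m,f)$. We may assume that $\theta_m\to\theta$. Let
\[
g_m(\zeta)=f(z_m+e^{i\theta_m}\zeta)/f(z_m).
\]
We have $g_m(0)=1$, and $|r_m+\zeta|=r_m+\xi+o(1)$ locally uniformly. By \eqref{E:contact} and Lemma \ref{L:compact}, a subsequence of $a_m^{-1}\log|g_m|$ converges to a subharmonic function $U$ in $\mathbb C$ with
\begin{equation}\label{E:U}
U(0)=0,\qquad U(\zeta)\le\int_0^\xi e^{\rho s}\,ds.
\end{equation}
Let $c_\alpha$ be the leading coefficient of $p_\alpha$, and put $t_{m,\alpha}=c_\alpha e^{\alpha z_m}(a_me^{-i\theta_m})^{d_\alpha}$. Along a subsequence, $t_{m,\alpha}/\max_{\alpha'}|t_{m,\alpha'}|\to t_\alpha$, and not all $t_\alpha$ vanish. Divide the equation $\cL f=0$, taken at $z_m+e^{i\theta_m}\zeta$, by $f\max_{\alpha'}|t_{m,\alpha'}|$. Lemma \ref{L:logder} gives
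\begin{equation}\label{E:limit}
\sum_\alpha t_\alpha\exp(\alpha e^{i\theta}\zeta)\,w^{d_\alpha}=0\quad\text{almost everywhere},\qquad w=2\partial U.
\end{equation}

In Case II, \eqref{E:U} and the maximum principle give $U=\xi$, so $w=1$. Then \eqref{E:limit} contradicts the linear independence of distinct exponentials.

In Case I, $r_m^{-1}\log|t_{m,\alpha}|\to\Re(\alpha e^{i\theta})+\rho d_\alpha$, so $t_\alpha=0$ unless $\alpha\in I=I(\theta,\rho)$. Suppose that $\rho\notin\Sigma(\cL)$. Then the points $(\alpha,d_\alpha)$, $\alpha\in I$, are collinear.

If $d_\alpha$ is constant on $I$, then \eqref{E:limit} forces $w=0$ almost everywhere. So $U\equiv0$, contrary to \eqref{E:U} for $\xi<0$. Otherwise the $d_\alpha$, $\alpha\in I$, are distinct, and $\alpha e^{i\theta}=\alpha^*-\beta d_\alpha$ on $I$ for some constants $\alpha^*,\beta$. Here $\Re\beta=\rho$ by the definition of $I$, and $\beta$ is not real because (i) fails. Equation \eqref{E:limit} becomes
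\[
\sum_{\alpha\in I}t_\alpha(we^{-\beta\zeta})^{d_\alpha}=0.
\]
Thus $we^{-\beta\zeta}$ takes finitely many values outside a null set, which contradicts Lemma \ref{L:touch}.

Hence every positive number in $[\ell_-,\ell_+]$ lies in the finite set $\Sigma(\cL)$. It follows that $\ell_-=\ell_+\in\Sigma(\cL)\cup\{0\}$. By Case II, $f$ is of exponential type if this limit is $0$.

\subsection{Solutions of exponential type}\label{S:borel}
Let $f$ be of exponential type with $\cL f=0$. Its Borel transform $\hat f(s)=\sum_kf^{(k)}(0)s^{-k-1}$ is holomorphic in some region $|s|>R$. The transform of $e^{\alpha z}p(D)f$ is $p(s-\alpha)\hat f(s-\alpha)$ plus a polynomial. Fix a generic $\theta$, and let $\alpha_0\in\Omega$ maximize $\Re(\alpha e^{i\theta})$. For large $|s|$ the equation gives
\begin{equation}\label{E:rec}
p_{\alpha_0}(s)\hat f(s)=q(s)-\sum_{\alpha\ne\alpha_0}p_\alpha(s+\alpha_0-\alpha)\hat f(s+\alpha_0-\alpha),
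\end{equation}
with a polynomial $q$. Every shift on the right increases $\Re(se^{i\theta})$ by at least a fixed positive amount. Starting from a half-plane $\Re(se^{i\theta})>R'$, we can therefore continue $\hat f$ step by step to a meromorphic function in $\mathbb C$. The continuation agrees with $\hat f$ on the connected set $|s|>R$. So $\hat f$ is rational, which means that $f\in\cE$. Conversely, $\sigma_e(f)=0$ for every $f\in\cE$. This proves (a).

\subsection{The non-homogeneous case}\label{S:nonhom}
This part is a standard argument. We have $\log^+T(r,f)=O(r)$, so the lemma on the logarithmic derivative gives
\[
m(r,f^{(k)}/f)=O(\log^+T(2r,f)+\log r)=O(r)
\]
for all large $r$. If $F\not\equiv0$, the identity $1/f=F^{-1}\sum_kQ_kf^{(k)}/f$ yields $m(r,1/f)=O(r)$. Hence $N(r,1/f)=T(r,f)+O(r)$.

A zero of $f$ of multiplicity $p>n$ is a zero of $F$ of multiplicity at least $p-n$. Thus $N(r,1/f)\le n\overline N(r,1/f)+O(r)$. Since
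\[
T(r,f)\le\log^+M(r,f)\le(2r+1)T(r+1,f),
\]
part (b) follows from (a).

\subsection{The homogeneous case}\label{S:hom}
Let $\cL f=0$. The zeros of $f$ have multiplicity less than $n$, so it does not matter whether we use $N$ or $\overline N$. Put
\[
\kappa=\liminf_{r\to\infty}r^{-1}\log^+N(r,1/f)\le C_0,\qquad C_1=C_0+1.
\]
Take the finitely many nodes in Lemma \ref{L:tree}(b) with $K=6C_1$, and list their terms $ce^{\gamma z}$. Define $\cF$ as the set of all sums, including the empty one, of distinct functions $c\gamma^{-1}e^{\gamma z}$ obtained from this list.

For $\Phi\in\cE_0$, the function $fe^{-\Phi}$ solves $\cL_{\Phi'}y=0$. So $\sigma_e(fe^{-\Phi})$ exists by (a). By Jensen's formula it is at least the upper limit of $r^{-1}\log^+N(r,1/f)$. It therefore suffices to prove that
\begin{equation}\label{E:goal}
\min_{\Phi\in\cF}\sigma_e(fe^{-\Phi})\le\kappa.
\end{equation}

\smallskip
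\noindent{\bf Step 1: removing the zeros.}
Since $n(R,1/f)\le(R+1)N(R+1,1/f)$ for $R\ge1$, we can choose $R_m\to\infty$ such that $f$ has no zeros on $|z|=R_m$ and has $n_m\le e^{(\kappa+o(1))R_m}$ zeros in $|z|<R_m$. Let $\Pi_m$ be the monic polynomial with these zeros, and put
\[
h_m=f'/f-\Pi_m'/\Pi_m.
\]
This function is holomorphic in $|z|<R_m$. The differentiated Poisson--Jensen formula and \eqref{E:gron} give, for large $m$,
\begin{equation}\label{E:hbound}
|h_m(z)|\le2R_m\big(2T(R_m,f)+O(1)\big)+n_m\le e^{C_1R_m}\qquad(|z|\le R_m-1).
\end{equation}
Let $s_m(z)=\sum|z-a|^{-1}$, summed over the zeros of $\Pi_m$. The integral of $s_m(R_m\zeta)$ over the unit disc is at most $2\pi n_m/R_m$. Along a subsequence we therefore have, for almost every $\zeta$ in the unit disc,
\begin{equation}\label{E:Pi}
\big|(\Pi_m'/\Pi_m)^{(j)}(R_m\zeta)\big|\le j!\,s_m(R_m\zeta)^{j+1}\le e^{((j+1)\kappa+o(1))R_m}\qquad(j\ge0).
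\end{equation}

Fix $q\ge4$ and $t\in[3/4,1)$. Choose a finite set $\Theta$ of generic directions with consecutive gaps at most $\pi/q$, and let $\cG=\bigcup_{\theta\in\Theta}\cT_\theta$. By Lemma \ref{L:compact} we may assume that, for each $G\in\cG$,
\[
R_m^{-1}\log|(h_m-G)(R_m\zeta)|\to u_G(\zeta)\qquad(|\zeta|<1),
\]
where $u_G$ is subharmonic or $-\infty$. Cauchy's estimates on discs of radius $1$ in the $z$-plane, Lemma \ref{L:compact} and the upper semicontinuity of $u_G$ show that
\begin{equation}\label{E:cauchy}
\limsup_{m\to\infty}R_m^{-1}\log|(h_m-G)^{(j)}(R_m\zeta)|\le u_G(\zeta)\qquad(|\zeta|<1,\ j\ge0).
\end{equation}
If $u_G\not\equiv-\infty$, apply Lemma \ref{L:logder} with $a_m=R_m$. After passing to a subsequence, each quotient $(h_m-G)^{(j)}/(h_m-G)$ is bounded at $R_m\zeta$ as $m\to\infty$, for almost every $\zeta$.

\smallskip
\noindent{\bf Step 2: approximation in thin sectors.}
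Each $\theta\in\Theta$ lies in an open interval $J_\theta$ on which Lemma \ref{L:tree}(a) applies. We claim that
\begin{equation}\label{E:claim}
\min_{G\in\cT_\theta}u_G(\zeta)\le\kappa\quad\text{for almost every $\zeta$ with }|\zeta|<1,\ \arg\zeta\in J_\theta.
\end{equation}
Take $\zeta$ with generic argument in $J_\theta$, outside the null sets of Step 1, and use the order defined by $\arg\zeta$. Put $z_m=R_m\zeta$. Suppose that $u_G(\zeta)>\kappa$ for all $G\in\cT_\theta=\cT_{\arg\zeta}$.

Fix such a $G$, let $\Phi'=G$, and put $X_m=(h_m-G)(z_m)$. The logarithmic derivative of $y=fe^{-\Phi}$ is $v=h_m-G+\Pi_m'/\Pi_m$. By Step 1, $v(z_m)\sim X_m$ and $v^{(j)}(z_m)=o(X_m^{j+1})$ for $j\ge1$. So $y^{(k)}(z_m)/y(z_m)\sim X_m^k$. In the notation of \S\ref{S:newton}, the equation $\cL_Gy=0$ becomes
\[
\sum_kb_ke^{\omega_kz_m}X_m^k(1+o(1))=0,\qquad|X_m|=e^{(u_G(\zeta)+o(1))R_m}.
\]
The maximum of $\Re(\omega_k\zeta)+ku_G(\zeta)$ must be attained at least twice. Hence $u_G(\zeta)=\Re(\gamma\zeta)$ for some $\gamma\in\Gamma$ with $\gamma\succ0$. The maximizing indices are those occurring in $N_{G,\gamma}$, and the other terms are exponentially smaller. It follows that $X_me^{-\gamma z_m}$ stays bounded away from $0$ and $\infty$, and along a subsequence it tends to a non-zero root $c$ of $N_{G,\gamma}$. Thus
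\[
(h_m-G)(z_m)\sim ce^{\gamma z_m},\qquad(h_m-G-ce^{\gamma z})(z_m)=o(e^{\gamma z_m}).
\]
Start with $G=0$ and repeat the argument with $G+ce^{\gamma z}$. The last two relations show that the successive frequencies strictly decrease. We obtain an infinite branch of $\cT_{\arg\zeta}$, which contradicts Lemma \ref{L:tree}(a). This proves \eqref{E:claim}.

\smallskip
\noindent{\bf Step 3: passing to the disc.}
Let $\Delta$ consist of $0$ and all frequencies occurring in $\cG$. Put $P(s)=\prod_{\gamma\in\Delta}(s-\gamma)$, so that $P(D)G=0$ for all $G\in\cG$. Along a subsequence,
\[
R_m^{-1}\log|(P(D)h_m)(R_m\zeta)|\to u(\zeta),
\]
where $u\le C_1$ by \eqref{E:hbound}. By \eqref{E:cauchy} and \eqref{E:claim}, $u\le\kappa$ almost everywhere, hence everywhere, in the sectors $\arg\zeta\in J_\theta$.

In a sector of the unit disc of opening at most $\pi/q$, the harmonic measure of the circular arc is at most $2|\zeta|^q$. Therefore $u(\zeta)\le\kappa+2C_1|\zeta|^q$ in the whole disc. Put
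\[
\tau=\kappa+2C_1t^q\le3C_1,\qquad t'=t\cos(\pi/q)>1/2.
\]
Call a quantity \emph{small} if its modulus is at most $e^{(\tau+o(1))R_m}$. By Lemma \ref{L:compact}, $P(D)h_m$ is uniformly small on $|z|\le tR_m$.

\smallskip
\noindent{\bf Step 4: joining the approximations.}
By \eqref{E:claim}, for each $\theta\in\Theta$ we can choose a point $\zeta_\theta$ with $|\zeta_\theta|<t$ and generic argument in $J_\theta$, and a node $G_\theta\in\cT_{\arg\zeta_\theta}$ with $u_{G_\theta}(\zeta_\theta)\le\kappa$. We take $\zeta_\theta$ so close to $te^{i\theta}$ that the convex hull $\mathcal K$ of these points contains the disc $|\zeta|\le t'$.

Let $P_\gamma$, $\gamma\in\Delta$, be the Lagrange basis polynomials for $\Delta$. Then $\sum P_\gamma=1$, and $(s-\gamma)P_\gamma(s)$ is a constant multiple of $P(s)$. Also $P_\gamma(D)G_\theta=c_{\gamma,\theta}e^{\gamma z}$, where $c_{\gamma,\theta}$ is the coefficient of $e^{\gamma z}$ in $G_\theta$. By \eqref{E:cauchy},
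\begin{equation}\label{E:point}
P_\gamma(D)h_m-c_{\gamma,\theta}e^{\gamma z}\quad\text{is small at }z=R_m\zeta_\theta.
\end{equation}
Choose $\theta(\gamma)\in\Theta$ to maximize $\Re(\gamma\zeta_\theta)$, and put
\[
c_\gamma=c_{\gamma,\theta(\gamma)},\qquad z_*=R_m\zeta_{\theta(\gamma)},\qquad y_\gamma=P_\gamma(D)h_m-c_\gamma e^{\gamma z}.
\]
Then $y_\gamma'-\gamma y_\gamma$ is a constant multiple of $P(D)h_m$. For $z\in R_m\mathcal K$, integration along the segment from $z_*$ gives
\[
y_\gamma(z)=e^{\gamma(z-z_*)}y_\gamma(z_*)+\int_{z_*}^ze^{\gamma(z-s)}(y_\gamma'-\gamma y_\gamma)(s)\,ds.
\]
Both exponential factors have modulus at most $1$. Hence $y_\gamma$ is uniformly small on $R_m\mathcal K$. Summing over $\gamma$, we find that
\begin{equation}\label{E:E}
h_m-E\ \text{ is uniformly small on }|z|\le t'R_m,\qquad E=\sum_{t'|\gamma|>\tau}c_\gamma e^{\gamma z},
\end{equation}
since the omitted terms are themselves small there.

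We check that $E=\Phi'$ for some $\Phi\in\cF$. If $c_\gamma\ne0$, then \eqref{E:hbound} and the smallness of $y_\gamma$ give $t'|\gamma|\le3C_1$, so $|\gamma|\le6C_1$. Now let $c_\gamma e^{\gamma z}$ be a non-zero term of $E$, and let $\theta=\theta(\gamma)$. Every frequency $\gamma'$ preceding $\gamma$ in $G_\theta$ satisfies
\[
\Re(\gamma'\zeta_\theta)>\Re(\gamma\zeta_\theta)\ge t'|\gamma|>\tau.
\]
Comparing \eqref{E:point} with the smallness of $y_{\gamma'}(R_m\zeta_\theta)$ gives $c_{\gamma'}=c_{\gamma',\theta}\ne0$. So $|\gamma'|\le6C_1$ too. Thus $c_\gamma e^{\gamma z}$ is the last term of a node whose frequencies are all bounded by $6C_1$, as required.

Finally, fix $z_0$ with $f(z_0)\ne0$. For $|z|\le t'R_m$,
\[
\log|f(z)e^{-\Phi(z)}|=O(1)+\log\Big|\frac{\Pi_m(z)}{\Pi_m(z_0)}\Big|+\Re\int_{z_0}^z(h_m-E)\le e^{(\tau+o(1))R_m},
\]
by \eqref{E:E} and because the middle term is at most $O(n_m\log R_m)$. Since the limit $\sigma_e(fe^{-\Phi})$ exists, we conclude that
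\[
\min_{\Phi\in\cF}\sigma_e(fe^{-\Phi})\le\frac\tau{t'}=\frac{\kappa+2C_1t^q}{t\cos(\pi/q)}.
\]
The set $\cF$ does not depend on $q$ or $t$. Letting $q\to\infty$ and then $t\to1$ gives \eqref{E:goal}. This completes the proof of Theorem \ref{T:main}.\qed

\subsection{Proof of Corollary \ref{C:class}}
If $\lambda(f)<\infty$, then $\lambda_e(f)=0$. If $\lambda_e(f)=0$, then (b) or (c), together with (a), gives $f=He^\Phi$ as stated. Such a function has $\lambda(f)\le1$. In all other cases $\lambda_e(f)$ lies in $\Sigma(\cL)$ if $F\not\equiv0$, and in $\bigcup_{\Phi\in\cF}\Sigma(\cL_{\Phi'})$ if $F\equiv0$. The last assertion follows from (a).\qed

\section{\bf Proof of Theorem \ref{T:Lommel}}\label{S:lommel}

Put $\log\zeta=\log L+Mz$ and $y(\zeta)=e^{Nz}f(z)$. On the Riemann surface of the logarithm,
\begin{equation}\label{E:Lom}
\zeta^2y''+\zeta y'+(\zeta^2-\nu^2)y=\sum_j\sigma_j\zeta^{\mu_j+1}.
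\end{equation}

\subsection{The criterion}
By Corollary \ref{C:class}, $\lambda(f)<\infty$ if and only if $y$ is a finite sum $\sum_sy_s(\log\zeta)\zeta^s$ with polynomials $y_s$. For such a sum, \eqref{E:Lom} is equivalent to
\[
y_{s-2}+y_s''+2sy_s'+(s^2-\nu^2)y_s=
\begin{cases}\sigma_j&\text{if }s=\mu_j+1,\\0&\text{otherwise.}\end{cases}
\]
Since $y_s=0$ for large $\Re s$, this recursion determines all the $y_s$. They are constants, and they vanish outside the sets $\mu_J-1+2\mathbb Z$. Descending through the class $J$, we find $y_{\mu_J-1}=\tau_J$ and
\[
y_{\mu_J-1-2p}=\tau_J\prod_{i=1}^p\big[\nu^2-(\mu_J-2i+1)^2\big]\qquad(p\ge1).
\]
The sum is therefore finite exactly when \eqref{E:cond} holds for every $J$.

In that case it differs from $\sum\sigma_jS_{\mu_j,\nu}$ by a solution of Bessel's equation which grows at most like a power of $|\zeta|$ on both rays $\arg\zeta=\pm\pi/2$. By \eqref{E:asy} this solution is zero. So the finite sum is precisely the solution with $A=B=0$.

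\subsection{The number of zeros}
Suppose that $\lambda(f)=\infty$. Rescaling $z$, we may assume that $M=1$. By Theorem \ref{T:main}(b) it suffices to estimate $T(r,f)$.

With the notation of Appendix \ref{A}, put $s_k=s(\cR^ky)$ for $k\in\mathbb Z$. Since $\|\cR^ky\|\le C^{|k|+1}$, Lemma \ref{L:app} gives
\begin{equation}\label{E:sheet}
y(\zeta e^{k\pi i})=s_kH^{(2)}_\nu(\zeta)+O(C^{|k|}|\zeta|^C)\qquad(0\le\arg\zeta\le\pi,\ |\zeta|\ge1).
\end{equation}
In the half-plane $|Le^z|\le1$ the coefficients of \eqref{E:CY} are bounded, so there $\log^+|f|=O(|z|+1)$ by Gronwall's inequality. Consequently
\begin{equation}\label{E:global}
\log^+|f(z)|\le|Le^z|+O(|z|+1)\qquad(z\in\mathbb C).
\end{equation}
If all $s_k$ vanished, $f$ would be of exponential type, which is excluded.

As $\cR$ is an automorphism of a finite-dimensional space, we have $s_k=\sum_iP_i(k)x_i^k$ with polynomials $P_i$ and distinct $x_i\ne0$. Let $h$ be a common multiple of the orders of those quotients $x_i/x_{i'}$ which are roots of unity. On each residue class $k=a+hj$, the sequence is either identically zero or a sum of the same kind in $j$ in which no quotient of distinct bases is a root of unity. Let $d\in(0,1]$ be the proportion of classes of the second type.

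On a class of the second type, let $p$ be the order of the recurrence. For each $b\ge1$, the $b$-th powers of the bases are distinct. So the $p$ terms with indices $j,j+b,\dots,j+(p-1)b$ determine the sequence, and one of them has modulus at least $c_bC^{-|j|}$, with $c_b>0$.

By Szemer\'edi's theorem \cite{Sz}, given $\varepsilon>0$ there is $W$ such that any set of more than $\varepsilon W$ among $W$ consecutive integers contains a $p$-term arithmetic progression. Hence, for fixed $K$ and large $r$, among any $W$ consecutive $j$ with $|j|\le K\sqrt r$, at most $\varepsilon W$ satisfy $|s_{a+hj}|<e^{-r}$. Thus only $o(\sqrt r)$ indices $|k|\le K\sqrt r$ in classes of the second type have $|s_k|<e^{-r}$.

We now sum over strips, as is done for generic solutions of homogeneous equations in \cite{Li2}. For $|k|\le K\sqrt r$, consider the arc in the right half of $|z|=r$ on which $k\pi\le\Im(z+\log L)\le(k+1)\pi$. Its angular length is $(\pi+o(1))/r$, and on it
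\[
|Le^z|=(1+o(1))|L|e^{r-(k\pi)^2/(2r)}.
\]
By \eqref{E:sheet}, \eqref{E:asy} and Lemma \ref{L:app}, its contribution to $2\pi T(r,f)$ is at most
\[
(2+o(1))\,|L|\,r^{-1}e^{r-(k\pi)^2/(2r)},
\]
uniformly in $k$. It equals this quantity if $|s_k|\ge e^{-r}$, and it is $O(1)$ if $s_k=0$. By \eqref{E:global}, the rest of the circle contributes at most $\varepsilon(K)e^r/\sqrt r+O(r)$, where $\varepsilon(K)\to0$ as $K\to\infty$. Summing over $k$ and letting $K\to\infty$, we obtain
\[
2\pi T(r,f)\sim2d|L|\frac{e^r}r\int_{-\infty}^\infty e^{-(\pi x)^2/(2r)}\,dx=2d|L|\Big(\frac2{\pi r}\Big)^{1/2}e^r.
\]
This is \eqref{E:count}.\qed

\section{\bf Quantization-type results}\label{S:quant}

Chiang and Yu \cite{CY2} use the term \emph{function-theoretic quantization} for the discrete conditions on the parameters which are forced by $\lambda(f)<\infty$. For \eqref{E:main}, the conditions always reduce to finitely many linear systems. By Corollary \ref{C:class}, it is enough to find the solutions in $\cE$ of $P(D)\cL y=0$, where $P(D)F=0$, or of the finitely many equations $\cL_{\Phi'}y=0$. The next proposition confines these to an explicit finite-dimensional space.

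\begin{proposition}
Let $Z$ be the convex hull of the zeros of all the $p_\alpha$, and let $\alpha_0$ be as in \S\ref{S:borel}. If $y=\sum q_s(z)e^{sz}\in\cE$ solves $\cL y=0$, then each $s$ with $q_s\ne0$ belongs to the finite set
\[
Z\cap\Big\{s_0+\sum_{\alpha\in\Omega}k_\alpha(\alpha-\alpha_0):\ p_{\alpha_0}(s_0)=0,\ k_\alpha\in\mathbb Z_{\ge0}\Big\},
\]
and $\deg q_s<d_{\alpha_0}$.
\end{proposition}

\begin{proof}
These $s$ are the poles of $\hat y$, of order $\deg q_s+1$. By \eqref{E:rec}, the order of the pole at $s$ is at most the multiplicity of $s$ as a zero of $p_{\alpha_0}$, plus the largest pole order at the points $s+\alpha_0-\alpha$, $\alpha\ne\alpha_0$. Iterating gives the form of $s$ and the bound on the degree. In particular, for every generic $\theta$, a pole maximizing $\Re(se^{i\theta})$ is a zero of some $p_\alpha$. Hence all poles lie in $Z$. The set is finite because $Z$ is bounded and $\Re((\alpha-\alpha_0)e^{i\theta})<0$ for $\alpha\ne\alpha_0$.
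\end{proof}

\begin{remark}
Suppose that $\Omega\subset\omega\mathbb Z$ with $\omega\ne0$. Then case (ii) in the definition of $\Sigma(\cL)$ cannot occur. If $F\not\equiv0$, every oscillatory solution therefore has $\lambda_e(f)=|\omega|p/q$ for positive integers $p,q$ with $q\le n$. The resulting bound $\lambda_e(f)\ge|\omega|/n$ is sharp. For $f^{(n)}-e^{\omega z}f=F$ we have $\Sigma=\{|\omega|/n\}$, and at most one solution lies in $\cE$.
\end{remark}

\begin{remark}\label{R:poly}
Parts (a) and (b) of Theorem \ref{T:main} remain true for coefficients $Q_k\in\cE$, provided that ``$f\in\cE$'' is replaced by ``$f$ has finite order''. Here $p_\alpha$ is an operator of order $d_\alpha$ with polynomial coefficients. In \S\ref{S:growth}, let Case II be that $\ell_+=0$ and $f$ has infinite order, and take $\psi_m(r)=r^m$. Then \eqref{E:curv} still holds, and in both cases $a_m$ exceeds every fixed power of $r_m$. So \eqref{E:limit} follows with $c_\alpha(z_m)$ in place of $c_\alpha$. The rest of \S\ref{S:growth} and \S\ref{S:nonhom} is unchanged.

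We have not proved an analogue of (c) for this larger class, nor described its finite order solutions. Airy's equation $f''=zf$ shows that Corollary \ref{C:class} does not extend to it as it stands.
\end{remark}

\appendix
\section{\bf Preliminaries on Bessel and Lommel functions}\label{A}

As $\zeta\to\infty$ in any closed subsector of $|\arg\zeta|<\pi$, the Hankel and Lommel functions satisfy
\begin{equation}\label{E:asy}
H^{(1)}_\nu(\zeta)\sim c_1\zeta^{-1/2}e^{i\zeta},\qquad H^{(2)}_\nu(\zeta)\sim c_2\zeta^{-1/2}e^{-i\zeta},\qquad S_{\mu,\nu}(\zeta)=O(|\zeta|^C),
\end{equation}
with $c_1c_2\ne0$; see \cite[7.2 and 10.75]{Watson}.

Let $V$ be the space of solutions of \eqref{E:Lom} with arbitrary constants in place of the $\sigma_j$. It has the basis $H^{(1)}_\nu,H^{(2)}_\nu,S_{\mu_1,\nu},\dots,S_{\mu_l,\nu}$. The map $(\cR v)(\zeta)=v(\zeta e^{\pi i})$ is an automorphism of $V$. Let $s(v)$ be the coordinate of $v$ along $H^{(2)}_\nu$, and fix a norm on $V$.

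\begin{lemma}\label{L:app}
There is $C>0$ such that, for $v\in V$, $0\le\arg\zeta\le\pi$ and $|\zeta|\ge1$,
\[
|v(\zeta)-s(v)H^{(2)}_\nu(\zeta)|\le C\|v\|\,|\zeta|^C,\qquad|H^{(2)}_\nu(\zeta)|\le C|\zeta|^Ce^{\Im\zeta}.
\]
\end{lemma}

\begin{proof}
For $\arg\zeta\le\pi/2$ this follows from \eqref{E:asy}. For $\arg\zeta\ge\pi/2$ write $v(\zeta)=(\cR v)(\zeta e^{-\pi i})$ and apply \eqref{E:asy} in the fourth quadrant. There $H^{(1)}_\nu$ is the only basis element which grows faster than a power. This gives the second estimate. If $s(v)=0$, then $v$ has power growth on the ray $\arg\zeta=\pi/2$. So the $H^{(1)}_\nu$-coordinate of $\cR v$ vanishes, and $v$ has power growth in the whole half-plane. The first estimate follows by linearity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} S. Bank and I. Laine, \emph{Representations of solutions of periodic second order linear differential equations}, J. Reine Angew. Math. 344 (1983), 1--21.
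\bibitem{BLa} S. Bank and J. Langley, \emph{Oscillation theorems for higher order linear differential equations with entire periodic coefficients}, Comment. Math. Univ. St. Paul. 41 (1992), 65--85.
\bibitem{BR} T. Bergkvist and H. Rullg\aa rd, \emph{On polynomial eigenfunctions for a class of differential operators}, Math. Res. Lett. 9 (2002), 153--171.
\bibitem{CG} Y. M. Chiang and S. A. Gao, \emph{On a problem in complex oscillation theory of periodic second order linear differential equations and some related perturbation results}, Ann. Acad. Sci. Fenn. Math. 27 (2002), 273--290.
\bibitem{CY1} Y. M. Chiang and K. W. Yu, \emph{On subnormal solutions of periodic non-homogeneous linear differential equations, special functions and special polynomials}, arXiv:0906.4659.
\bibitem{CY2} Y. M. Chiang and K. W. Yu, \emph{On complex oscillation, function-theoretic quantization of non-homogenous periodic ODEs and special functions}, arXiv:1002.3853.
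\bibitem{DS} D. Drasin and D. F. Shea, \emph{P\'olya peaks and the oscillation of positive functions}, Proc. Amer. Math. Soc. 34 (1972), 403--411.
\bibitem{GS} G. G. Gundersen and E. M. Steinbart, \emph{Subnormal solutions of second order linear differential equations with periodic coefficients}, Results Math. 25 (1994), 270--289.
\bibitem{Hayman} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, 1964.
\bibitem{HITW} J. Heittokangas, K. Ishizaki, K. Tohge and Z.-T. Wen, \emph{Value distribution of exponential polynomials and their role in the theories of complex differential equations and oscillation theory}, arXiv:2202.01574.
\bibitem{vdH} J. van der Hoeven, \emph{Transseries and Real Differential Algebra}, Lecture Notes in Math. 1888, Springer, 2006.
\bibitem{Hor} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.
\bibitem{Laine} I. Laine, \emph{Nevanlinna Theory and Complex Differential Equations}, de Gruyter, 1993.
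\bibitem{Li1} X.-Y. Li, \emph{Completely regular growth solutions to linear differential equations with exponential polynomials coefficients}, arXiv:2409.14492.
\bibitem{Li2} X.-Y. Li, \emph{Global zero distribution and pluripolar exceptional cones for complex linear differential equations}, arXiv:2611.12670.
\bibitem{LWW} X.-Y. Li, J. Wang and Z.-T. Wen, \emph{Representation of finite order solutions to linear differential equations with exponential sum coefficients}, arXiv:2412.15613.
\bibitem{Shi} S. Shimomura, \emph{Oscillation results for $n$-th order linear differential equations with meromorphic periodic coefficients}, Nagoya Math. J. 166 (2002), 55--82.
\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975), 199--245.
\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.
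\bibitem{WW} Z.-T. Wen and S.-J. Wu, \emph{Complex oscillation and non-oscillation results of second-order linear differential equations}, arXiv:2611.30413.
\bibitem{Wittich} H. Wittich, \emph{Subnormale L\"osungen der Differentialgleichung $w''+p(e^z)w'+q(e^z)w=0$}, Nagoya Math. J. 30 (1967), 29--37.
\bibitem{Zhang} Y. Zhang, \emph{On non-oscillatory solutions of the generalized Hill equation}, arXiv:2609.24008.
\end{thebibliography}

\end{document}
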